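\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fs}{f_{\mathrm{son}}}

\begin{document}
\title[Sharp conditions for smooth flow past a curved wedge]{Sharp conditions for smooth hypersonic flow past a curved wedge and the decay of the shock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypersonic flow; potential flow; attached shock; singularity formation; shock decay}

\begin{abstract}
We study steady potential flow of a polytropic gas, $1<\gamma<3$, past a curved wedge $y=f(x)$, and ask which wedges carry a globally smooth flow behind the attached shock at all large Mach numbers. Suppose that the slope stays in the supersonic range and has a limit $f_\infty>0$. If $f_\infty^2<\frac2{\gamma-1}-\frac19$, the necessary and sufficient condition is $\sup xf''<\infty$. If $f_\infty^2>\frac2{\gamma-1}-\frac19$, it is $\sup x|f''|<\infty$. For bullet-like wedges we prove global existence and dissipation of the shock for every $\gamma\in(1,3)$, and we find the exact rate of decay. Convex wedges are also treated at every Mach number above $2/\sqrt{3-\gamma}$, for an explicit range of tip angles. At or below this Mach number, no wedge with a horizontal tail carries a globally smooth flow. The proofs rest on a factorization of the reflection coefficient of the shock and on a scalar recursion for waves trapped in the shock layer.
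\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A supersonic stream that meets a sharp wedge produces a shock attached to the tip \cite{CF}. If the wedge is curved, waves travel back and forth between the wall and the shock. They may die out, or they may steepen into a second shock. At high Mach number the layer between the two boundaries is thin, and the waves have little room to steepen. Hu and Qu \cite{HQ} used this to construct global flows past wedges that are far from straight. Our aim is to determine exactly when this mechanism works.

The equations of steady potential flow are
\begin{equation}\label{euler}
(\rho u)_x+(\rho v)_y=0,\qquad v_x-u_y=0 .
\end{equation}
The gas is polytropic with exponent $\gamma\in(1,3)$. We choose units in which the limit speed is $1$ and Bernoulli's law reads
\begin{equation}\label{bern}
c^2=\kappa(1-q^2),\qquad \rho=c^{1/\kappa},\qquad \kappa=\tfrac{\gamma-1}2,\qquad q^2=u^2+v^2 .
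\end{equation}
The incoming flow has velocity $(q_0,0)$, density $\rho_0$ and Mach number $M=q_0/c_0>1$. The wall is $y=f(x)$, where $f\in C^2[0,\infty)$, $f(0)=0$ and $f'(0)>0$. We write $\theta=\arctan f'$, and call the wedge convex if $f''\le0$.

\medskip\noindent{\bf Free boundary problem.}
Find $\phi\in C^2[0,\infty)$, with $\phi(0)=0$ and $\phi>f$ for $x>0$, and a $C^1$ solution of \eqref{euler}--\eqref{bern} in $\Omega=\{x\ge0,\ f\le y\le\phi\}$, with $u>0$ and $0<c<q$, such that
\[
v=uf'\ \text{ on } y=f(x);\qquad [\rho u]\phi'=[\rho v],\quad [v]\phi'=-[u],\quad \rho>\rho_0\ \text{ on } y=\phi(x).
\]

We call this a \emph{global solution}. It is unique when it exists (Lemma \ref{stab}). A wedge is \emph{regular} if it has a global solution for every sufficiently large $M$. Three slopes will appear:
\[
f_*=\sqrt{\frac2{\gamma-1}-1}\ <\ f_c=\sqrt{\frac2{\gamma-1}-\frac19}\ <\ \fs=\sqrt{\frac2{\gamma-1}} .
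\]
The last is the slope at which the flow behind the shock becomes sonic as $M\to\infty$. We consider two classes of wedges.

\begin{description}
\item[Case A (no convexity)] $0<\underline f\le f'\le\bar f<\fs$ for some constants $\underline f,\bar f$.
\item[Case B (bullet-like)] For some $x_1\ge0$ we have $0<f'<\fs$ on $[0,x_1]$ and $f''\le0$ on $[x_1,\infty)$, and $f'\to0$ at infinity.
\end{description}

The first theorem of \cite{HQ} states that a wedge of Case A is regular if $|f''|\le B(1+x)^{-1-a}$ for some $a,B>0$. The second treats convex $C^3$ wedges with $f'(0)<\fs$ and limit slope $f_\infty<f_*$; the case $f_\infty=0$, in which the shock dissipates, is proved there for $\gamma=2$. Both sets of hypotheses force $f'$ to have a limit. Our main result replaces them, when this limit is positive, by necessary and sufficient conditions.

\begin{thm}\label{T1}
In Case A, suppose that $f'(x)\to f_\infty$ as $x\to\infty$.
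\begin{enumerate}
\item If $f_\infty<f_c$, the wedge is regular if and only if $\sup_{x>0}xf''(x)<\infty$.
\item If $f_\infty>f_c$, the wedge is regular if and only if $\sup_{x>0}x|f''(x)|<\infty$.
\item If $f_\infty=f_c$, the condition in (1) is necessary and the condition in (2) is sufficient.
\end{enumerate}
For a regular wedge and large $M$ we have $\phi-f\le CM^{-2/(\gamma-1)}x$. As $x\to\infty$, the velocity and $\phi'$ converge to those of the supersonic flow past the straight wedge of slope $f_\infty$.
\end{thm}

The limit slope can be dispensed with, and the dependence on $M$ can be made sharp.

\begin{thm}\label{T2}
In Case A the following hold.
\begin{enumerate}
\item If $\sup x|f''|<\infty$, the wedge is regular.
\item If $\bar f<f_*$, there are positive $M_1,C_1,C_2$, depending only on $\gamma,\underline f,\bar f$, such that for $M>M_1$ a global solution exists if $\sup xf''\le C_1M^{2/(\gamma-1)}$, and does not exist if $\sup xf''\ge C_2M^{2/(\gamma-1)}$.
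\end{enumerate}
\end{thm}

For $M>2/\sqrt{3-\gamma}$, Lemma \ref{sign} below defines an explicit angle $\theta_*(M)>0$, with $\tan\theta_*\to f_*$ as $M\to\infty$. For $\gamma=1.4$ the bound on $M$ is about $1.58$, and $\theta_*(2)\approx17^\circ$, $\theta_*(5)\approx58^\circ$.

\begin{thm}\label{T3}
Let $\gamma\in(1,3)$ be arbitrary.
\begin{enumerate}
\item Every wedge of Case B is regular.
\item Let $M>2/\sqrt{3-\gamma}$. Every wedge with $f''\le0\le f'$ and $\theta(0)\le\theta_*(M)$ has a global solution, and $\phi''\le0$. As $x\to\infty$ the flow tends to the supersonic flow past the straight wedge of slope $f_\infty=\lim f'$.
\item Let $M\le2/\sqrt{3-\gamma}$. If $f'\ge0$, and $f'=0$ for large $x$, there is no global solution.
\end{enumerate}
\end{thm}

\begin{thm}\label{T4}
Consider the solution in Theorem \ref{T3}(1) for large $M$, or in Theorem \ref{T3}(2) with $f_\infty=0$. Then $(u,v)\to(q_0,0)$ as $x\to\infty$. Let $H=\sup f\in(0,\infty]$, and let $\hat\tau$ be the flow angle just behind the shock. Then $\hat\tau^2\le Cf(x)/x$ for large $x$, and
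\begin{equation}\label{rate}
\lim_{x\to\infty}x\hat\tau^2=\frac{4(M^2-1)^{3/2}}{(\gamma+1)M^4}\,H .
\end{equation}
If $H<\infty$, then
\begin{equation}\label{shape}
\phi(x)=\frac{x}{\sqrt{M^2-1}}+(1+o(1))\,\frac{M^2\sqrt{(\gamma+1)Hx}}{(M^2-1)^{5/4}} .
\end{equation}
\end{thm}

In particular, every convex $C^2$ wedge with $f'(0)<\fs$ and $0\le f_\infty<f_c$ is regular. The constant $f_c$ cannot be increased: for each $f_\infty\in(f_c,\fs)$ there are convex $C^\infty$ wedges with $f'(0)<\fs$ and $x|f''|$ unbounded, and they are not regular. We do not obtain a characterization when $f_\infty=f_c$, or when $f_\infty=0$ and the tail is not convex. Nor do we claim that $\theta_*(M)$ is the largest possible tip angle in Theorem \ref{T3}(2).

The local theory of the problem is classical \cite{LY,Sch}. Convex wedges with a weak leading shock were studied by Chen \cite{Ch1,Ch2}. For perturbations of a straight wedge see \cite{Yin} in the smooth setting and \cite{Zh,CZZ} in $BV$. The infinite Mach number limit as a tool for large data is due to Hu \cite{Hu} and Hu--Zhang \cite{HZ}. A related piston problem is solved in \cite{HLZ} under a smallness condition on the acceleration. Recent work on other regimes includes local solutions behind sonic shocks \cite{Lai} and subsonic flows behind bow shocks \cite{El}. The law \eqref{rate} is the one predicted by the weak shock approximation of Friedrichs and Whitham \cite{Fr,Wh}. Here it is proved for the exact equations, with a shock that may be strong near the tip.

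Three ideas are taken from \cite{HQ}: comparing the flow in the thin layer with the limit flow, following reflected characteristics, and restarting the problem downstream once the waves have become expansive. We combine them with Lax's Riccati equation \cite{Lax}, which we integrate exactly. Reflection coefficients of oblique shocks go back at least to Lighthill \cite{Li}. For potential flow the coefficient $g$ turns out to be a product of elementary factors, whose sign can be read off for all $\gamma$ and $M$; this replaces the computer algebra of \cite{HQ}. In the thin layer, one round trip changes the scaled wave gradient by the map $A\mapsto gA/(1+(1+g)A)$, and breakdown corresponds to $A=-1$. A very sharp expansion, $A=+\infty$, therefore returns as a compression that breaks when $g<-\frac12$. This is the origin of $f_c$.

Section \ref{S2} derives the relations along characteristics and on the two boundaries. Section \ref{S3} describes the limit $M\to\infty$. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S5}.

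\section{Basic relations}\label{S2}

\subsection{The shock polar}
Let $\tau$ be the flow angle and $\omega=\arcsin(c/q)$ the Mach angle. Let $\nu=\int\cot\omega\,dq/q$ be the Prandtl--Meyer angle. It increases from $0$ at the sonic speed to a finite value $\bar\nu$ at vacuum. Put
\[
R=\tau-\nu,\qquad S=\tau+\nu,\qquad \lambda=\rho\tan\omega,\qquad \mu=-\frac{d\sqrt\lambda}{d\nu}.
\]
By \eqref{bern},
\begin{equation}\label{dlam}
\frac{d\log\rho}{d\nu}=-\frac1{\sin\omega\cos\omega},\qquad
\frac{d\log\lambda}{d\nu}=-\frac{1+\kappa}{\sin\omega\cos^3\omega},
\end{equation}
so $\mu>0$. The incoming state has $(R,S)=(R_0,\nu_0)$ with $R_0=-\nu_0$.

Consider a shock of inclination $s$. Set $\delta=s-\tau$ and $r=\rho/\rho_0>1$. The normal velocities are $w_0=q_0\sin s$ and $w=q\sin\delta$, and the jump conditions are $w_0=rw$ and $q_0\cos s=q\cos\delta$. With
\[
m=(r^{2\kappa}-1)/\kappa,\qquad n=1-r^{-2},
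\]
Bernoulli's law becomes $w_0^2-w^2=c_0^2m$. Hence
\begin{equation}\label{polar}
\sin^2s=\frac m{M^2n},\qquad \sin^2\omega=\frac{r^{2\kappa}}{M^2-m},\qquad \tan\delta=\frac{\tan s}r .
\end{equation}
We use the monotone form of l'H\^opital's rule: if $F(1)=G(1)=0$, $G'>0$ and $F'/G'$ is strictly increasing, then $F/G$ is strictly increasing for $r>1$. Since $m'/n'=r^{2\kappa+2}$, the ratio $m/n$ increases from $1$ to $\infty$. Also $m/n<r^{2\kappa+2}$, which says that $w<c$. Thus $|s|>\omega_0$, and in our problem $s>\omega_0$ by continuity from the tip. The supersonic states form an arc $1<r<r_1$, on which $s$ increases, $s$ stays away from $\pi/2$, and $0<\delta<\omega$. On this arc define
\begin{equation}\label{hl}
h=\frac{\sin(s-\omega)}{\sin(s+\omega)}\in(-1,1),\qquad
\ell=\frac{\sin(\omega-\delta)}{\sin(\omega+\delta)}\in(0,1),\qquad k=h\ell,\qquad g=h\ell^2 .
\end{equation}

\begin{lem}\label{arc}
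Along the supersonic arc, $R$ and $\tau$ increase with $s$. The arc is a graph $S=\Sigma(R)$, $R_0<R<R_1$, with $\Sigma'=-k$.
\end{lem}

\begin{proof}
Differentiating $\rho w=\rho_0w_0$ and Bernoulli's law gives
\[
1-\frac{dw}{dw_0}=\frac{(w_0-w)(c^2+ww_0)}{w_0(c^2-w^2)} .
\]
Since $dw_0/ds=q\cos\delta=w_0\cot s$, it follows that
\[
\frac{d(w_0-w)}{ds}=(w_0-w)Z,\qquad Z=\frac{\sin^2\omega\cot s+\sin\delta\cos\delta}{\sin(\omega-\delta)\sin(\omega+\delta)} .
\]
We differentiate $(u,v)=(q_0,0)+(w_0-w)(-\sin s,\cos s)$, and project along and across the flow:
\[
\frac{dq}{ds}=-(w_0-w)(\cos\delta+Z\sin\delta),\qquad q\frac{d\tau}{ds}=(w_0-w)(Z\cos\delta-\sin\delta).
\]
Therefore
\[
q\frac{d(\tau\pm\nu)}{ds}=\frac{w_0-w}{\sin\omega}\big(Z\sin(\omega\mp\delta)\mp\cos(\omega\mp\delta)\big)
=(w_0-w)\frac{\sin(\omega\mp s)}{\sin s\,\sin(\omega\pm\delta)} .
\]
So $dR/ds>0$, $dS/dR=-k$, and $2\,d\tau/dR=1-k>0$.
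\end{proof}

We write $(R^\theta,S^\theta)$ for the state on the arc with $\tau=\theta$. All quantities in \eqref{polar} are smooth in $r$ up to $r=1$, where $h=\ell=0$. Expanding there, we find $\tau\sim(r-1)\sin\omega_0\cos\omega_0$ and
\begin{equation}\label{weak}
R-R_0\sim2\tau,\qquad s-\omega_0\sim\frac{1+\kappa}{2\cos^2\omega_0}\tau,\qquad h,\ell=O(\tau),\qquad \Sigma(R)-\nu_0=O(\tau^3).
\end{equation}

\begin{lem}\label{sign}
If $M\le2/\sqrt{3-\gamma}$, then $h<0$ on the whole arc. If $M>2/\sqrt{3-\gamma}$, the equation $m^2=M^2(m-r^{2\kappa}n)$ has a unique root $r_*>1$, and $r_*<r_1$. Let $\theta_*=\theta_*(M)$ be the value of $\tau=s-\delta$ given by \eqref{polar} at $r=r_*$. Then $h$ has the sign of $\theta_*-\tau$.
\end{lem}

\begin{proof}
Let $\Delta=m-r^{2\kappa}n$. By \eqref{polar}, $h$ has the sign of $M^2\Delta-m^2$. We have $\Delta(1)=0$ and $\Delta'=(1-\kappa)nm'>0$. Hence $(m^2)'/\Delta'=2m/((1-\kappa)n)$, and so $m^2/\Delta$ increases strictly from $2/(1-\kappa)=4/(3-\gamma)$ to $\infty$. Finally $h<0$ near $r_1$, where $\omega\to\pi/2$.
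\end{proof}

In the second case $\Sigma$ has its minimum $S_*=S^{\theta_*}$ at $R_*=R^{\theta_*}$, and $\Sigma$ decreases on $(R_0,R_*]$.

\subsection{Characteristic form}
We use the velocity potential $t$ and the stream function $\psi$, both zero at the tip, as independent variables:
\begin{equation}\label{map}
d(x+iy)=\frac{e^{i\tau}}q\Big(dt+\frac i\rho\,d\psi\Big).
\end{equation}
These are global coordinates, because $\psi_y=\rho u>0$ and $dt/dx\ge q$ along streamlines. Let $\epsilon=\rho_0q_0$. It decreases with $M$, and $\epsilon\sim M^{-2/(\gamma-1)}$ as $M\to\infty$. The wall is $\psi=0$. On the shock $t=q_0x$ and $\psi=\epsilon y$, so the shock is a graph $\psi=\Psi(t)$. The form \eqref{map} is closed exactly when $\tau_t=\lambda\nu_\psi$ and $\nu_t=\lambda\tau_\psi$. The problem becomes
\begin{equation}\label{sys}
\begin{cases}
R_t+\lambda R_\psi=0,\quad S_t-\lambda S_\psi=0, & 0\le\psi\le\Psi(t),\\
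R+S=2\Theta,\quad \Theta:=\theta(X(t)),\quad X'=\cos\Theta/q, & \psi=0,\\
S=\Sigma(R),\quad \Psi'=\sigma:=\rho_0\tan s=\rho\tan\delta, & \psi=\Psi(t),
\end{cases}
\end{equation}
with $X(0)=\Psi(0)=0$. A \emph{solution in} $D_T=\{0\le t\le T,\ 0\le\psi\le\Psi(t)\}$ means a $C^1$ solution with $0<\nu<\bar\nu$ and with shock states on the open supersonic arc. Hats denote values on the shock.

Conversely, a solution for all $t$ with $\sup|\tau|<\pi/2$ gives a global solution through \eqref{map}. Indeed, $x$ increases to infinity on each streamline, and $\partial y/\partial\psi=1/(\rho u)>0$ at fixed $x$, so the map is one-to-one onto $\Omega$.

The characteristics $C^\pm$ are given by $d\psi/dt=\pm\lambda$. Since $0<\sigma<\lambda$ on the shock, the backward $C^+$ from any point other than the tip ends on the wall, and the backward $C^-$ ends on the shock, in both cases at a positive time. Following Lax, put
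\[
a=\sqrt\lambda\,R_\psi,\qquad b=\sqrt\lambda\,S_\psi .
\]
Positive values correspond to expansion waves.

\begin{lem}\label{ric}
If a $C^+$ characteristic runs from $P$ forward to $P'$, then
\begin{equation}\label{riccati}
a(P')=\frac{a(P)}{1+a(P)\int_P^{P'}\mu\,dt},
\end{equation}
and the denominator is positive. The same holds for $b$ along $C^-$.
\end{lem}

\begin{proof}
Let $J>0$ be the derivative of the characteristic flow with respect to the initial value of $\psi$, with $J(P)=1$. Along $C^+$, the product $JR_\psi$ is constant, $dJ/dt=\lambda'(\nu)\nu_\psi J$, and $d\nu/dt=\lambda S_\psi$. Hence $\frac d{dt}(J/\sqrt\lambda)=\mu JR_\psi$. Integrating gives \eqref{riccati}. Endpoints on the boundary are included by continuity. The proof for $b$ is symmetric.
\end{proof}

\subsection{Relations on the wall and on the shock}
Differentiating the wall condition gives
\begin{equation}\label{wall}
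a=b-2\Theta'/\sqrt\lambda\qquad\text{on }\psi=0 .
\end{equation}
On the shock,
\begin{equation}\label{dR}
\hat R'=-(\lambda-\sigma)a/\sqrt\lambda,\qquad \hat S'=(\lambda+\sigma)b/\sqrt\lambda .
\end{equation}
Since $(\lambda-\sigma)/(\lambda+\sigma)=\ell$, Lemma \ref{arc} yields
\begin{equation}\label{shock}
b=ga\qquad\text{on }\psi=\Psi(t).
\end{equation}
Thus the function $g$ in \eqref{hl} is the reflection coefficient. It satisfies $|g|<1$ and has the sign of $s-\omega$.

\subsection{Local solution and continuation}
We use the following case of the local theory of Li and Yu \cite{LY}.

\begin{prop}\label{local}
If $\theta(0)$ is the flow angle of a state on the supersonic arc, there is a solution in $D_T$ for some $T>0$. A solution in $D_T$, $T<\infty$, extends to $D_{T'}$ for some $T'>T$.
\end{prop}

Both statements are local in the physical plane, where the axes may be rotated along the flow. The first is a free boundary problem in an angular domain. Its solvability condition is that the product of the two boundary coefficients for the Riemann invariants has modulus less than one, which here is $|k|<1$. The second is a mixed problem with compatible $C^1$ data on the noncharacteristic curve $t=T$.

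\begin{lem}\label{cont}
Suppose that a solution exists for $t<T<\infty$, that $\nu$ stays in a compact subset of $(0,\bar\nu)$, and that $a,b$ are bounded below. Then the solution extends beyond $T$.
\end{lem}

\begin{proof}
The shock states stay away from the sonic end of the arc, so $|g|\le\bar g<1$. By \eqref{riccati}, $a$ and $b$ do not increase along their characteristics. Hence on each $D_{T'}$ with $T'<T$,
\[
\sup b\le\bar g\sup|a|,\qquad \sup a\le\sup b+C,
\]
with $C$ independent of $T'$. So $a$ and $b$ are bounded. By \eqref{weak} and \eqref{dR}, $|\hat R'|\le C(\hat R-R_0)$, so $\hat R$ stays away from $R_0$. The Lipschitz functions $R,S$ extend to $t=T$. For small $d>0$, the relations \eqref{riccati}, \eqref{wall} and \eqref{shock} express $a,b$ on $T-d\le t\le T$ continuously in terms of their values at $t=T-d$, with at most one reflection. Thus we have a solution in $D_T$, and Proposition \ref{local} applies.
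\end{proof}

\begin{lem}\label{stab}
A solution in $D_T$ is unique. Suppose that solutions exist for all $\epsilon$ near $\epsilon_2$, with their states in a fixed compact set and their shock states uniformly away from the ends of the arc. Then $X$, $\Psi$ and $(R,S)(t,\zeta\Psi(t))$, $0\le\zeta\le1$, converge uniformly as $\epsilon\to\epsilon_2$.
\end{lem}

\begin{proof}
In the variables $(t,\zeta)$ the characteristic speeds are $(\pm\lambda-\zeta\sigma)/\Psi$. Take two solutions with parameters $\epsilon_1,\epsilon_2$. Let $E_R(t)$ and $E_S(t)$ be the suprema up to time $t$ of the differences of $R$ and of $S$, and let $E=E_R+E_S+|\epsilon_1-\epsilon_2|$. The functions $\Psi$ are at least $t/C$ and differ by at most $CtE$, so the speeds differ by at most $CE/t$. The $\zeta$-derivatives of the second solution are $O(t)$. By Gronwall's inequality, the functions $X$ differ by at most $C\int_0^tE$. Integrating along the characteristics of the first solution, we get
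\[
E_R\le E_S+C\int_0^tE,\qquad E_S\le\bar kE_R+C|\epsilon_1-\epsilon_2|+C\int_0^tE,
\]
where $\bar k<1$ bounds $|k|$. Hence $E\le C|\epsilon_1-\epsilon_2|$ on $[0,T]$.
\end{proof}

\section{The limit of infinite Mach number}\label{S3}

Let $\tan s$ range over a compact subset of $(0,\fs)$, and let $M\to\infty$. By \eqref{polar}, $r\to\infty$ and $\delta\to0$. So, uniformly for $\tan\theta$ in compact subsets of $(0,\fs)$, the state $(R^\theta,S^\theta)$ exists for large $M$ and converges to the limit state of \cite{Hu,HZ}:
\[
\tau=s=\theta,\qquad q=\cos\theta,\qquad \sin\omega=\sqrt\kappa\tan\theta .
\]
Moreover $\ell\to1$, and $h,k,g$ all converge to
\begin{equation}\label{g0}
g_0(\theta)=\frac{1-\chi}{1+\chi},\qquad \chi(\theta)=\frac{\tan\omega}{\tan\theta}=\big(\fs^2-\tan^2\theta\big)^{-1/2}.
\end{equation}
The function $g_0$ is strictly decreasing, with
\[
g_0=0\ \text{ at }\tan\theta=f_*,\qquad g_0=-\tfrac12\ \text{ at }\tan\theta=f_c .
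\]
In particular $\tan\theta_*(M)\to f_*$.

\section{Wedges without convexity}\label{S4}

In this section the wedge belongs to Case A. Until Section \ref{gentle} we also assume that
\begin{equation}\label{slow}
\varpi(\eta):=\sup\{|\theta(x')-\theta(x)|:\ 0<x\le x'\le(1+\eta)x\}\to0\quad\text{as }\eta\to0 .
\end{equation}
This holds if $f'$ has a limit at infinity, and also if $x|f''|$ is bounded. The symbol $o(1)$ refers to $M\to\infty$. It and all constants $C$ are uniform in $t$ and $T$.

\subsection{A priori estimates in the shock layer}
Let $L(t)=\Psi(t)\,(\mu/\lambda)(t,0)$.

\begin{lem}\label{layer}
For large $M$, every solution in $D_T$ has the following properties.
\begin{enumerate}
\item $|R-R^{\Theta(t)}|+|S-S^{\Theta(t)}|=o(1)$.
\item $X=(1+o(1))t$ and $\Psi=(1+o(1))\epsilon f(X)$.
\item Along any characteristic, $t$ changes by a factor $1+O(\epsilon)$, $\Theta$ by $o(1)$, and $L$ by a factor $1+o(1)$. A complete crossing of the layer takes time $(1+o(1))\Psi/\lambda$, and on it $\int\mu\,dt=(1+o(1))L$.
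\end{enumerate}
\end{lem}

\begin{proof}
Let $E_R$ and $E_S$ be the suprema over $D_{T'}$ of the two terms in (1). They are continuous in $T'$ and vanish at $T'=0$. Suppose that both are at most a small fixed $\eta$. By Section \ref{S3}, the states then lie in a fixed compact set, $|k|\le\bar k<1$ on the relevant part of the arc, and $X'$ and $\sigma/\epsilon$ lie between positive constants. So $\Psi\le C\epsilon t$. On a characteristic, $t$ and $X$ therefore change by factors $1+O(\epsilon)$, and $\Theta$ changes by at most $\varpi(C\epsilon)$.

The functions $R^\theta,S^\theta$ are uniformly Lipschitz in $\theta$, because $dR^\theta/d\theta=2/(1-k)$. On the wall $R-R^\Theta=-(S-S^\Theta)$, and on the shock $|S-S^\Theta|\le\bar k|R-R^\Theta|$. Tracing back along characteristics gives
\begin{equation}\label{contr}
E_R\le E_S+C\varpi(C\epsilon),\qquad E_S\le\bar kE_R+C\varpi(C\epsilon).
\end{equation}
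Thus $E_R+E_S\le C\varpi(C\epsilon)<\eta$ for large $M$, and (1) follows by continuity in $T'$. Now $X'=1+o(1)$ and $\sigma=(1+o(1))\epsilon f'(X)$, which gives (2). For (3), use $dt=|d\psi|/\lambda$.
\end{proof}

On the wall put $A(t)=L(t)a(t,0)$ and $B(t)=L(t)b(t,0)$. By \eqref{wall},
\begin{equation}\label{ABK}
A=B-K,\qquad K=\beta(t)\,\epsilon Xf''(X),\qquad C^{-1}\le\beta\le C .
\end{equation}
From the wall point at time $t>0$, follow $C^-$ back to the shock, and then $C^+$ back to the wall. Let $t^-$ be the time of arrival. Let $I_1$ and $I_2$ be the integrals of $\mu$ over the $C^+$ leg and the $C^-$ leg. By \eqref{riccati} and \eqref{shock},
\begin{equation}\label{trip}
b(t,0)=\frac{g\,a(t^-,0)}{1+(I_1+gI_2)\,a(t^-,0)},
\end{equation}
where $g$ is evaluated at the point of reflection. Define
\[
F_g(A)=\frac{gA}{1+(1+g)A}.
\]
On $A>-1/(1+g)$ this map is nondecreasing if $g\ge0$ and decreasing if $g<0$, and $F_g(+\infty)=g/(1+g)$.

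\begin{lem}\label{rec}
Fix $d>0$, and let $g=g_0(\Theta(t))$. If $1+(1+g)A(t^-)\ge d$, then
\[
B(t)=F_g(A(t^-))+o(1).
\]
In all cases $B\le1+o(1)$. If the solution is global, then $A\ge-1-o(1)$.
\end{lem}

\begin{proof}
Since $1+g$ is bounded away from zero, the hypothesis gives $|A(t^-)|\le C(1+(1+g)A(t^-))$. The first claim now follows from \eqref{trip} and Lemma \ref{layer}. The second follows from $b(t,0)\le1/I_2$. In a global solution every $C^+$ reaches the shock, by Lemma \ref{layer}(3). The denominator in \eqref{riccati} is positive there, which is the third claim.
\end{proof}

\subsection{Global existence}

\begin{prop}\label{suff}
Suppose that $xf''$ is bounded above, and that for some $d>0$ it is bounded below on $\{f'\ge f_c-d\}$. Then the wedge is regular.
\end{prop}

\begin{proof}
We may assume that $f_c-d>f_*$. Let $\tan\theta_1=f_c-d/2$ and $g_1=-g_0(\theta_1)\in(0,\frac12)$. Choose $z_1$ with
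\[
\frac{g_1}{1-g_1}<z_1<1,
\]
and set $z(\theta)=z_1\min\{1,\chi(\theta)\}$. We claim that for large $M$, as long as the solution exists,
\begin{equation}\label{barrier}
A(t)>-z(\Theta(t)).
\end{equation}
This holds at $t=0$, where $A=0$. Suppose that equality first occurs at time $t$, and write $g=g_0(\Theta(t))$ and $z=z(\Theta(t))$. Then $A\ge-z-o(1)$ at $t^-$ and at $(t^-)^-$. By \eqref{g0} we have $1-(1+g)z\ge1-z_1$, so Lemma \ref{rec} applies at $t$ and at $t^-$. Also $K\le O(\epsilon)$. There are three cases.

If $g\ge0$, then $(1+g)z=z_1(1-g)$, and
\begin{equation}\label{case1}
A(t)\ge F_g(-z)-o(1)=-\frac{g}{g+(1-z_1)(1-g)}\,z-o(1).
\end{equation}

If $g<0$ and $\Theta(t)\le\theta_1$, then $z=z_1$, and
\[
A(t)\ge F_g(+\infty)-o(1)\ge-\frac{g_1}{1-g_1}-o(1).
\]

If $\Theta(t)>\theta_1$, then $z=z_1$ and $K(t^-)=O(\epsilon)$. Hence $A(t^-)\le F_g(-z_1)+o(1)\le z_1+o(1)$, and so
\[
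A(t)\ge F_g(z_1)-o(1)\ge-|g|z_1-o(1).
\]

Since $|g|$ is bounded away from $1$ and $z$ is bounded away from $0$, in each case $A(t)>-z$ for large $M$. This contradiction proves \eqref{barrier}.

On a $C^+$ leaving the wall, the denominator in \eqref{riccati} is now at least $1-z_1-o(1)$. On the reflected $C^-$, formula \eqref{trip} holds with $I_2$ replaced by a partial integral. Its denominator is at least $1-z_1-o(1)$ if $A(t^-)<0$, and at least $1+A(t^-)/C$ otherwise. Thus $a,b\ge-C/L(t)$. Near the tip, $a$ and $b$ are bounded by Proposition \ref{local}. By Lemmas \ref{cont} and \ref{layer}, the solution exists for all $t$ and $\sup|\tau|<\pi/2$.
\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{nec}
If the wedge is regular, then $xf''$ is bounded above, and for every $d>0$ it is bounded below on $\{f'\ge f_c+d\}$.
\end{prop}

\begin{proof}
For a global solution with $M$ large, Lemma \ref{rec} gives $K=B-A\le2+o(1)$. By \eqref{ABK}, $\epsilon xf''\le C$. This proves the first assertion.

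Suppose that $f'(x_j)\ge f_c+d$ and $x_jf''(x_j)\to-\infty$. Passing to a subsequence, we may assume that $g_0(\theta(x_j))\to g\in(-1,-\frac12)$. Put $\epsilon_j=|x_jf''(x_j)|^{-1/2}$, and consider the global solutions with $\epsilon\in[\epsilon_j,2\epsilon_j]$. All limits below are for $j\to\infty$ and are uniform in such $\epsilon$. We label wall points by $x$.

Since $A\ge-1-o(1)$ and $1+g<\frac12$, the recursion in Lemma \ref{rec} applies at $x_j$, and shows that $B(x_j)$ is bounded below. As $K(x_j)\to-\infty$, we get $A(x_j)\to+\infty$. Follow $C^+$ from $x_j$ to the shock, and then $C^-$ to the wall, arriving at $x_j^+(\epsilon)$. There $B\to g/(1+g)<-1$, while $A\ge-1-o(1)$. Hence $K\le-C^{-1}$ at that point, that is,
\begin{equation}\label{forced}
f''(x_j^+(\epsilon))\le-\frac1{C\epsilon_jx_j}\qquad\text{for all }\epsilon\in[\epsilon_j,2\epsilon_j].
\end{equation}

The characteristics meet both boundaries transversally, so by Lemmas \ref{stab} and \ref{layer} the point $x_j^+(\epsilon)$ depends continuously on $\epsilon$. By Lemma \ref{layer},
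\[
x_j^+(\epsilon)-x_j=(2+o(1))\,\epsilon f(x_j)/\lambda_j,
\]
where $\lambda_j$ is the value of $\lambda$ at the limit state of angle $\theta(x_j)$. So these points fill an interval of length at least $\epsilon_jx_j/C$, contained in $[x_j,(1+C\epsilon_j)x_j]$. Integrating \eqref{forced} over it gives $\varpi(C\epsilon_j)\ge C^{-1}$. This contradicts \eqref{slow}.
\end{proof}

\begin{rem}
When there is no global solution and $M$ is large, the states still obey Lemma \ref{layer}. By Lemma \ref{cont}, the failure is then a blow-up of the gradient in a compression wave at finite distance.
\end{rem}

\subsection{Asymptotic behaviour and proof of Theorem \ref{T1}}
If $f_\infty<f_c$, the set $\{f'\ge f_c-d\}$ is bounded for small $d$. If $f_\infty>f_c$, the complement of $\{f'\ge f_c+d\}$ is bounded for small $d$. Since $f''$ is continuous, statements (1)--(3) follow from Propositions \ref{suff} and \ref{nec}. Proposition \ref{suff} also gives Theorem \ref{T2}(1).

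Conservation of mass gives $\int_f^\phi\rho u\,dy=\epsilon\phi$, whence $\phi-f\le C\epsilon x$. Now fix a large $M$, and repeat the proof of \eqref{contr} with $E_R,E_S$ replaced by the upper limits as $t\to\infty$. The feet of the characteristics tend to infinity and $\Theta$ converges, so the error terms disappear. We obtain $E_R\le E_S\le\bar kE_R$, and both vanish. Thus the state, and with it $\phi'=\tan s$, converges as claimed. \qed

\subsection{Proof of Theorem \ref{T2}(2)}\label{gentle}
We no longer assume \eqref{slow}, and constants depend only on $\gamma,\underline f,\bar f$. Let $\underline\theta=\arctan\underline f$ and $\bar\theta=\arctan\bar f$. For large $M$ we have $\bar\theta<\theta_*$.

Consider any solution in $D_T$. Every value of $S$ comes from the shock, so $S\ge S_*$. Every value of $R$ comes from the wall, so $R\le2\bar\theta-S_*<R_*$. Let $R_+=\max R$ and $R_-=\min\hat R$. Since $\Sigma$ decreases on $(R_0,R_*]$,
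\[
\Sigma(R_+)\le S\le\Sigma(R_-),\qquad 2\underline\theta-\Sigma(R_-)\le R\le2\bar\theta-\Sigma(R_+).
\]
The function $R+\Sigma(R)$ is increasing, so $R_+\le R^{\bar\theta}$ and $R_-\ge R^{\underline\theta}$. Therefore
\[
R^{\underline\theta}\le R\le R^{\bar\theta},\qquad S^{\bar\theta}\le S\le S^{\underline\theta}.
\]
By Section \ref{S3}, $\nu$ lies in a fixed compact subset of $(0,\bar\nu)$, and $0\le g\le\bar g<1$ on the shock. As in Lemma \ref{layer}, $X$ is comparable to $t$, and $t$ changes by a factor $1+O(\epsilon)$ along a characteristic. Both $\Psi$ and the integral of $\mu$ over a complete crossing are comparable to $\epsilon t$. On the wall, $\epsilon t(b-a)=\beta\epsilon Xf''(X)$ with $C^{-1}\le\beta\le C$.

For a global solution, Lemma \ref{ric} gives $\epsilon tb\le C$ and $\epsilon ta\ge-C$ on the wall. Hence $\epsilon\sup xf''\le C$, which proves the nonexistence statement.

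For existence, fix a small $\eta>0$. Suppose that $\epsilon ta=-\eta$ on the wall for the first time at $t$. By \eqref{trip}, at that point
\[
\epsilon ta\ge-\frac{(1+C\epsilon)\bar g}{1-C\eta}\,\eta-C\epsilon\sup xf''.
\]
The right side exceeds $-\eta$ if $\epsilon$ and $\epsilon\sup xf''$ are small enough, a contradiction. So $\epsilon ta>-\eta$ on the wall, and then $a,b\ge-2\eta/(\epsilon t)$ everywhere. By Lemma \ref{cont} the solution exists for all $t$. Finally $\tau_\psi=(a+b)/(2\sqrt\lambda)\ge-C\eta/\Psi$. Comparing with the boundary values gives $\underline\theta-C\eta\le\tau\le\bar\theta+C\eta$, so $\sup|\tau|<\pi/2$. \qed

\section{Convex wedges and the decay of the shock}\label{S5}

\subsection{Characteristics that miss the shock}
For a solution defined for all $t$, let $t_1(t)$ be the time at which the $C^+$ through $(t,\Psi(t))$ leaves the wall. The function $t_1$ is increasing, and $\hat R(t)=R(t_1(t),0)$.

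\begin{lem}\label{feet}
If $t_1(t)\to t_1^*<\infty$, then the $C^+$ from $(t_1^*,0)$ never meets the shock, and $\hat R(t)\to R(t_1^*,0)=R_0$.
\end{lem}

\begin{proof}
Call this characteristic $\Gamma$. If it met the shock, later shock points would have $t_1>t_1^*$. Put $R_\infty=R(t_1^*,0)\in[R_0,R_1]$, and extend $\Sigma$ continuously to this interval. As $t\to\infty$, we have $R\to R_\infty$ uniformly between $\Gamma$ and the shock, and $\hat S\to\Sigma(R_\infty)$. On a $C^-$ issuing from a late shock point, $\nu$ therefore stays away from $\bar\nu$ as long as this curve lies above $\Gamma$. Its speed is bounded away from zero, so it crosses $\Gamma$. Hence $S\to\Sigma(R_\infty)$ along $\Gamma$. If $R_\infty>R_0$, the limiting speed of $\Gamma$ (infinite if $R_\infty=R_1$) exceeds that of the shock. Then $\Gamma$ would meet the shock.
\end{proof}

\subsection{Continuation of expansive flows}

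\begin{prop}\label{exp}
Let $M>2/\sqrt{3-\gamma}$. Suppose that a solution exists in $D_{t_0}$, $t_0>0$, with $a,b\ge0$ on $t=t_0$ and $\hat R(t_0)\le R_*$. Suppose also that $f''\le0\le f'$ for $x\ge X(t_0)$. Then the solution exists for all $t$. For $t\ge t_0$ it satisfies $a,b\ge0$ and $0\le\tau\le\theta_*$, and $\hat R$ is nonincreasing. As $t\to\infty$, we have $t_1(t)\to\infty$, and the state converges uniformly to the point of the closed arc with $\tau=\arctan f_\infty$.
\end{prop}

\begin{proof}
On $t=t_0$ both $R$ and $\tau$ are nondecreasing in $\psi$. So $R\le R_*$ there, and $\Theta(t_0)\le\theta_*$. Since $S\ge S_*$ everywhere, on the wall $R\le2\theta_*-S_*=R_*$ for $t\ge t_0$. Hence $R\le R_*$ for $t\ge t_0$, and $g\ge0$ on that part of the shock.

Each of \eqref{riccati}, \eqref{wall} and \eqref{shock} now preserves nonnegativity. Any point is joined to $t=t_0$ by finitely many reflections, so $a,b\ge0$. By \eqref{dR}, $\hat R$ is nonincreasing. Monotonicity in $\psi$ gives
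\begin{equation}\label{box}
S_*\le S\le\hat S<\nu_0,\qquad R_0<2\Theta-S(t,0)\le R\le R_*,\qquad 0\le\Theta\le\tau\le\theta_* .
\end{equation}
So $0<(S_*-R_*)/2\le\nu<\nu_0$, and Lemma \ref{cont} gives existence for all $t$.

Since $R>R_0$ for $t\ge t_0$, Lemma \ref{feet} shows that $t_1(t)\to\infty$. Let $R_\infty=\lim\hat R$. As $\lambda$ is bounded below, every $C^-$ reaches the wall. Hence $S\to\Sigma(R_\infty)$ uniformly in $\psi$, and $R(t,0)\to2\arctan f_\infty-\Sigma(R_\infty)$. This limit equals $R_\infty$, because $\hat R(t)=R(t_1(t),0)$. The convergence of $R$ is uniform by monotonicity in $\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We write $y_-=\max\{-y,0\}$.

(1) Choose $x_0>x_1$ with $0<f'(x_0)<f_*$ and $f''(x_0)<0$. Choose $d>0$ so that the same inequalities hold on $[x_0-d,x_0]$. Modify $f$ for $x>x_0$ to obtain a wedge of Case A that is eventually straight. For large $M$, Proposition \ref{suff} gives a solution satisfying \eqref{barrier}. It solves the original problem in $D_{t_0}$, where $X(t_0)=x_0$.

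While $X\in[x_0-d,x_0]$ we have $K\le-\epsilon/C$, and $g$ is positive and bounded away from $0$ and $1$. By \eqref{trip}, $B(t)$ is a positive multiple of $A(t^-)$. When $A(t^-)<0$, the multiplier is at most a constant $\vartheta<1$, by \eqref{barrier} and the computation in \eqref{case1}. Therefore
\[
A(t)_-\le\max\{0,\ \vartheta A(t^-)_--\epsilon/C\}.
\]
A wall point with $X\in[x_0-d/2,x_0]$ is preceded by at least $1/(C\epsilon)$ round trips within $[x_0-d,x_0]$. Since $A_-<1$ and $\vartheta^{1/(C\epsilon)}=o(\epsilon)$, we get $A\ge0$ at all such points. By \eqref{riccati} and \eqref{shock}, $a,b\ge0$ on $t=t_0$. Also $\hat R(t_0)<R_*$, since $g>0$ there. Proposition \ref{exp} now applies to the original wall.

(2) Take the local solution in $D_T$. We have $S\ge S_*$, hence $R\le2\theta_*-S_*=R_*$, and so $0\le g\le\bar g<1$ on the shock. By \eqref{riccati}, \eqref{wall} and \eqref{shock},
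\[
\sup a_-\le(1+CT)\sup b_-,\qquad \sup b_-\le(1+CT)\,\bar g\sup a_- .
\]
For small $T$ this forces $a,b\ge0$ in $D_T$. Apply Proposition \ref{exp} with $t_0=T$. Since $\hat R$ is nonincreasing, so is $\phi'$.

(3) Suppose that a global solution exists. By Lemma \ref{sign}, $g<0$ and $\Sigma$ is increasing, so $S>\nu_0$ everywhere. On the horizontal part of the wall, $R=-S<R_0$. A $C^+$ issuing from this part cannot meet the shock, where $R>R_0$. Thus $t_1$ is bounded, and Lemma \ref{feet} gives $\hat R\to R_0$ and $\hat S\to\nu_0$.

Fix $\nu_1\in(\nu_0,\bar\nu)$. Since $\hat R>R_0$ and $\hat R\to R_0$, we can choose $t_2$ with $\hat R'(t_2)<0$, so large that $\hat S\le\nu_1$ and the wall is horizontal for $t\ge t_2$. At this shock point $a>0$, and so $b<0$. On the wall $R=\Theta-\nu>-\bar\nu$, hence $R>-\bar\nu$ everywhere. So $\nu<(\nu_1+\bar\nu)/2$ on the $C^-$ from this point, and that curve reaches the wall. There $a=b<0$.

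The reflected $C^+$ never meets the shock. On it $R=-\hat S(t_2)$ and $\nu_0<S\le\nu_1$, so $\nu_0<\nu\le\nu_1$ and $\int\mu\,dt=\infty$. The denominator in \eqref{riccati} then vanishes in finite time, contrary to Lemma \ref{ric}. \qed

\subsection{Asymptotic behaviour and proof of Theorem \ref{T4}}
Here $M$ is fixed and $o(1)$ refers to $t\to\infty$. By Proposition \ref{exp}, the state tends uniformly to the incoming one and $t_1=t_1(t)\to\infty$. By \eqref{box}, the quantities $\xi=R-R_0$ and $\eta=\nu_0-S$ are positive for $t\ge t_0$.

The function $Y=y-\psi/\epsilon$ equals $f(X)$ on the wall and vanishes on the shock. By \eqref{map}, along $C^+$ we have $dY/dt=-Q$, where
\[
Q=-\frac{\sin\tau}q-\lambda G,\qquad G=\frac{\cos\tau}{\rho q}-\frac1\epsilon .
\]
Integrating along the $C^+$ that ends at $(t,\Psi(t))$ gives the exact identity
\begin{equation}\label{mass}
H(t):=f(X(t_1(t)))=\int_{t_1}^tQ\,dt' .
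\end{equation}
As a function of the state, $Q$ satisfies
\[
dQ=-\frac{\cos(\tau+\omega)}{q\cos\omega}\,dS-G\,d\lambda .
\]
Both $Q$ and $G$ vanish at the incoming state. On the line $\eta=0$ we have $\tau=\nu_0-\nu=\xi/2$ and $G\sim-\tau\cot\omega_0/\epsilon$. Using \eqref{dlam}, we obtain
\begin{equation}\label{Q}
Q=(1+o(1))\,\frac1{q_0}\Big(\frac{\xi^2}{4\Lambda}+\eta\Big),\qquad
\Lambda=\frac{2\sin\omega_0\cos^3\omega_0}{1+\kappa}=\frac{4(M^2-1)^{3/2}}{(\gamma+1)M^4}.
\end{equation}

Both $\lambda$ and $\sigma$ tend to $\lambda_0=\rho_0\tan\omega_0$. Since $\Psi(t)=\int_{t_1}^t\lambda\,dt'$ and $\Psi(t)\sim\lambda_0t$, we have $t_1=o(t)$. Along the characteristic, $\xi$ is constant and equal to $\hat\xi(t)$. So \eqref{mass} and \eqref{Q} give
\begin{equation}\label{H}
q_0H(t)=(1+o(1))\Big(\frac{t\,\hat\xi(t)^2}{4\Lambda}+\int_{t_1}^t\eta\,dt'\Big).
\end{equation}
In particular $\hat\xi(t)^2\le CH(t)/t$ for large $t$.

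It remains to estimate the integral. The backward $C^-$ from the point of this characteristic at time $t'$ meets the shock at a time $t''\in[t'/3,t']$, because $t'-t''\le(1+o(1))\Psi(t'')/\lambda_0$. The function $H(t)$ is nondecreasing. By \eqref{weak},
\[
\eta\le C\hat\xi(t'')^3\le C\big(H(t)/t'\big)^{3/2}.
\]
Therefore $\int_{t_1}^t\eta\,dt'\le CH(t)\,(H(t)/t_1)^{1/2}=o(H(t))$, since $f(x)=o(x)$.

On the shock $t=q_0x$ and $\hat\xi\sim2\hat\tau$. Hence \eqref{H} becomes $x\hat\tau^2\sim\Lambda H(t)$. Since $H(t)\le f(x)$ for large $t$ and $H(t)\to H$, this proves the upper bound and \eqref{rate}. Finally, by \eqref{weak},
\[
\phi'-\tan\omega_0\sim\frac{1+\kappa}{2\cos^4\omega_0}\,\hat\tau ,
\]
and integration gives \eqref{shape}. \qed

\end{document}
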